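\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\kk}{k}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trf}{trf}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\I}{\mathrm I}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\ZZ}{\mathbb Z}
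\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}

\begin{document}
\baselineskip=14pt
\title[Abelianized units and fake degrees]{Abelianized units of modular group rings and the range of the fake degree conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a finite $p$-group, $q$ a power of $p$, and $V$ the abelianization of the group of normalized units of $\Fq[\pi]$. The order of $V$ was computed by Garc\'ia-Rodr\'iguez, Jaikin-Zapirain and Jezernik. We determine its isomorphism type by proving that
\[
|V:V^{p^i}|=q^{\kk(\pi)-\kk_i(\pi)}\,|\B_0(\pi;p^i)|\qquad\text{for all }i\ge1.
\]
Here $\kk(\pi)$ counts all conjugacy classes, $\kk_i(\pi)$ counts those of $p^i$-th powers, and $\B_0(\pi;p^i)$ is a version of the Bogomolov multiplier with finite coefficients. We extend the formula to $\K_1(\Fq[\pi])$ for every finite group $\pi$. We also prove that Isaacs' fake degree conjecture holds for $1+J$ whenever $J^{2p}=0$, and that over every $\Fq$ it fails for some $J$ with $J^{2p+1}=0$.
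\end{abstract}
\maketitle

\section{Introduction}

\noindent Fix a prime $p$ and a power $q=p^n$. An \emph{algebra group} is a group $G=1+J$, where $J$ is a nilpotent associative algebra of finite dimension over $\Fq$. The orbit method seeks to read off the irreducible characters of $G$ from the coadjoint orbits, that is, from the orbits of $G$ on the dual space $J^*$. By a theorem of Sangroniz \cite{San04}, this succeeds when $J^p=0$. Isaacs suggested that the resulting description of the degrees needs no such hypothesis.

\begin{conjecture}[Fake degree conjecture]\label{fd}
For every $d$, the group $1+J$ has as many irreducible characters of degree $d$ as it has coadjoint orbits of size $d^2$.
\end{conjecture}

We write $[a,b]$ for group commutators and $[a,b]_L=ab-ba$. The case $d=1$ of the conjecture is the equality $|(1+J)_{\ab}|=|J:[J,J]_L|$. Jaikin-Zapirain \cite{Jai04} refuted it in characteristic $2$. Garc\'ia-Rodr\'iguez, Jaikin-Zapirain and Jezernik refuted it in all characteristics, taking for $J$ the augmentation ideal $\I_{\Fq}$ of the group ring of a finite $p$-group $\pi$. In that case $|J:[J,J]_L|=q^{\kk(\pi)-1}$, where $\kk(\pi)$ is the class number, whereas the main theorem of \cite{GJJ} states that
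\begin{equation}\label{eq:GJJ}
|(1+\I_{\Fq})_{\ab}|=q^{\kk(\pi)-1}\,|\B_0(\pi)|.
\end{equation}
The Bogomolov multiplier $\B_0(\pi)$ is the group of classes in $\HH^2(\pi,\QQ/\ZZ)$ that are trivial on every abelian subgroup \cite{Bog88}. Formula \eqref{eq:GJJ} comes from an exact sequence which, as an example in \cite{GJJ} shows, need not split. So the following is left open.

\begin{question}\label{q}
What is the isomorphism type of $(1+\I_{\Fq})_{\ab}$? What happens if $\pi$ is not a $p$-group? For which nilpotency indices of $J$ is Conjecture \ref{fd} true?
\end{question}

We answer all three parts. Let $\pi$ be any finite group and let $\kk_i(\pi)$ be the number of its conjugacy classes that consist of $p^i$-th powers. Call a central extension $E$ of $\pi$ by $\ZZ/p^i$ \emph{admissible} if, for all $d,e\in E$ with images $x,y\in\pi$,
\begin{enumerate}
\item[(C)] $[x,y]=1$ implies $[d,e]=1$;
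\item[(P)] $x^{p^i}=y^{p^i}$ implies $d^{p^i}=e^{p^i}$.
\end{enumerate}
The admissible extensions form a subgroup $\B_0(\pi;p^i)$ of $\HH^2(\pi,\ZZ/p^i)$. Extensions with property (C) are the commutativity preserving extensions of \cite{JM15}. We also allow $i=\infty$, in which case the kernel is $\QQ_p/\ZZ_p$ and (P) is omitted. Thus $\B_0(\pi;p^\infty)$ is the $p$-part of $\B_0(\pi)$. We let $\kk_\infty(\pi)$ be the number of classes of elements of order prime to $p$, and for a finite abelian group $V$ we put $V^{p^\infty}=\bigcap_iV^{p^i}$.

\begin{theorem}\label{th:p}
Let $\pi$ be a finite $p$-group and $V=(1+\I_{\Fq})_{\ab}$. For $1\le i\le\infty$,
\[
|V:V^{p^i}|=q^{\kk(\pi)-\kk_i(\pi)}\,|\B_0(\pi;p^i)|.
\]
\end{theorem}

These indices determine $V$ up to isomorphism. The case $i=\infty$ is \eqref{eq:GJJ}, which we use in the proof. At the other end, $i=1$ gives the order of the Frattini quotient of $1+\I_{\Fq}$.

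\begin{corollary}
The minimal number of generators of the group of normalized units of $\Fq[\pi]$ is $n(\kk(\pi)-\kk_1(\pi))+\dim_{\F_p}\B_0(\pi;p)$.
\end{corollary}

For abelian $\pi$ the structure of $1+\I_{\F_p}$ is due to Sandling \cite{San84}. Further explicit computations of $\K_1$ of modular group rings are in \cite{Mag06}, and recently in \cite{Mos26}, which also treats higher $\K$-groups.

For an arbitrary finite group $\pi$ we consider $\K_1(\Fq[\pi])$. This is the abelianization of the unit group if $q>2$ or if $\pi$ is a $p$-group \cite{Vas05}. Its part of order prime to $p$ is the unit group of the centre of the semisimple quotient of $\Fq[\pi]$, so only the $p$-part is at issue. Two elements $s,t\in\pi$ of order prime to $p$ are \emph{$\Fq$-conjugate} if $t$ is conjugate to some $s^{q^j}$. The group $N_q(s)=\{g\in\pi\mid s^g=s^{q^j}\text{ for some }j\}$ normalizes the centralizer $C_\pi(s)$, and so acts on its cohomology.

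\begin{theorem}\label{th:all}
Let $\pi$ be any finite group and $K=\K_1(\Fq[\pi])$. For $1\le i\le\infty$,
\[
|K:K^{p^i}|=q^{\kk(\pi)-\kk_i(\pi)}\prod_s\bigl|\B_0(C_\pi(s);p^i)^{N_q(s)}\bigr|,
\]
where $s$ runs over representatives of the $\Fq$-conjugacy classes of elements of order prime to $p$.
\end{theorem}

The product over centralizers is modelled on Oliver's description of $\mathrm{SK}_1$ of $p$-adic group rings \cite[Chapter 12]{Oli88}. The case $i=\infty$ is close to his results, and the main new content is the case of finite $i$. The proof uses Oliver's integral logarithm together with a Galois descent theorem for $\K_1$ of finite dimensional algebras (Theorem \ref{th:descent}).

Our last result locates the point at which Conjecture \ref{fd} breaks down.

\begin{theorem}\label{th:range}
Let $q$ be any power of $p$.
\begin{enumerate}
\item The fake degree conjecture holds for every $\Fq$-algebra $J$ with $J^{2p}=0$.
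\item For every $a\in\ZZ$ there is an $\Fq$-algebra $J$ with $J^{2p+1}=0$ and
\[
|(1+J)_{\ab}|=p^{a}\,|J:[J,J]_L|.
\]
\end{enumerate}
\end{theorem}

Besides the case $J^p=0$, Sangroniz treated the unitriangular groups of size less than $2p$; see \cite{San04} and the account in \cite[\S2]{Mar11}. Part (1) applies to all algebras in this range. Part (2) shows that the range is optimal and that, unlike in \eqref{eq:GJJ}, there can also be too few linear characters. Its proof rests on a torsion class in the Hochschild homology of preprojective algebras that was introduced by Hesselholt and Rains and shown to be nonzero by Schedler \cite{Sch16}. We include a short proof of the case we need. We do not obtain a closed formula for $|(1+J)_{\ab}|$ for arbitrary $J$.

\section{Proofs of the results}

Let $\F$ be an algebraic closure of $\F_p$. Let $R_q$ be the unramified extension of $\ZZ_p$ with residue field $\Fq$, and let $R$ be the union of all the $R_q$. We denote the Frobenius automorphism of $\F$ and of $R$ by $\sigma$, and put $\Fr_q=\sigma^n$. Set
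\[
D=R[1/p]/R,\qquad T=\QQ_p/\ZZ_p\subseteq D.
\]
We write $D_i$ and $T_i$ for the subgroups killed by $p^i$, with $D_\infty=D$ and $T_\infty=T$, and identify $T_i$ with $\ZZ/p^i$ for finite $i$.

\subsection{Free algebras and Galois descent}
Let $\tilde U$ be the free $R_q$-algebra without unit on a finite set, modulo the words of length at least $c$, and let $U=\tilde U/p\tilde U$. A bar denotes the image modulo Lie commutators. The module $\tilde U/[\tilde U,\tilde U]_L$ is free on the cyclic words. By the Baker--Campbell--Hausdorff formula,
\[
\Lambda\colon 1+\tilde U\to(\tilde U/[\tilde U,\tilde U]_L)\otimes\QQ,\qquad \Lambda(g)=\overline{\log g},
\]
is a homomorphism. The first part of the next lemma is a form of an argument of Halasi \cite{Hal04}.

\begin{lemma}\label{l:free}
\begin{enumerate}
\item The kernel of $\Lambda$ is the derived subgroup $(1+\tilde U)'$.
\item The degree $d$ components of the elements of $(1+U)'\cap(1+U^d)$ are precisely the elements of degree $d$ in $[U,U]_L$. Hence
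\[
|(1+U)'\cap(1+U^d)|=|[U,U]_L\cap U^d|\qquad\text{for all }d\ge1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For homogeneous $a,b$ we have $[1+a,1+b]=1+[a,b]_L+\text{higher terms}$. So every homogeneous sum of Lie commutators is the leading term of a product of group commutators, both in $\tilde U$ and in $U$.

Suppose that $z\in\tilde U^d$ and $\Lambda(1+z)=0$. The degree $d$ component of $z$ then lies in $[\tilde U,\tilde U]_L$, so $1+z\in(1+\tilde U)'(1+\tilde U^{d+1})$. Repeating this gives (1).

Now let $z\in U^d$ and $1+z\in(1+U)'$. Lift $1+z$ to $g\in(1+\tilde U)'$ and $z$ to $\tilde z\in\tilde U^d$. Then $g=(1+py)(1+\tilde z)$ with $y\in\tilde U$, and $\log(1+py)\in p\tilde U$. Since $\Lambda(g)=0$, the degree $d$ component of $\tilde z$ lies in $p\tilde U+[\tilde U,\tilde U]_L$. This gives (2).
\end{proof}

For a finite dimensional unital $\Fq$-algebra $A$ with radical $J$, let $\K_1(A)_p$ be the $p$-part of $\K_1(A)$. The map $A\to A/J$ splits and $\K_1(A/J)$ has order prime to $p$, so $\K_1(A)_p=\K_1(A,J)$. By a theorem of Vaserstein \cite[Exercise III.2.4]{Wei13}, the map $1+J\to\K_1(A)_p$ is onto, and its kernel is generated by the elements
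\begin{equation}\label{eq:vas}
(1+ax)(1+xa)^{-1},\qquad a\in A,\ x\in J.
\end{equation}
When $A=\Fq\oplus J$, the ring $A$ is local and $\K_1(A)_p=(1+J)_{\ab}$.

\begin{theorem}\label{th:descent}
Let $\F_l/\Fq$ be a finite extension with Galois group $\Delta$, and put $A_l=\F_l\otimes_{\Fq} A$. The transfer induces an isomorphism
\[
\trf\colon(\K_1(A_l)_p)_\Delta\to\K_1(A)_p
\]
from the group of coinvariants.
\end{theorem}

For $A=\Fq\oplus J$, surjectivity is due to Boyarchenko \cite[Theorem 4.1]{Boy06}, who asked there about injectivity.

\begin{proof}
Choose $c$ with $J^c=0$. The trace $\F_l\to\Fq$ is onto, so by successive approximation there is a polynomial $w(t)=1+tv(t)\in\F_l[t]$ with $\prod_{\delta\in\Delta}\delta(w)\equiv1+t\pmod{t^c}$. Define
\[
\rho\colon1+J\to(\K_1(A_l)_p)_\Delta,\qquad \rho(1+x)=[w(x)].
\]
The transfer is natural in $A$, and for $\Fq[t]/(t^c)$ it is the usual norm. Therefore $\trf(\rho(1+x))=[1+x]$. In particular, $\trf$ is onto.

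Suppose first that $A=\Fq\oplus U$, and let $h=\dim U/[U,U]_L$. Lemma \ref{l:free} gives $|\K_1(A)_p|=q^h$. Applied over $\F_l$, it shows that $\K_1(A_l)_p$ has a $\Delta$-invariant filtration whose factors are the homogeneous components of $\F_l\otimes U/[U,U]_L$. Taking coinvariants is right exact, so the coinvariants have order at most $q^h$. Hence $\trf$ is bijective, and $\rho$ is a surjective homomorphism.

In general, choose a surjection $U\to J$. As $\rho$ is compatible with this surjection, $\rho$ is a surjective homomorphism for $A$ as well. For $a\in A$ and $x\in J$ put $y=xv(ax)$. Then $w(ax)=1+ay$ and $w(xa)=1+ya$, so $\rho$ kills the elements \eqref{eq:vas}. Thus $\rho$ induces a surjection from $\K_1(A)_p$ onto the coinvariants that is right inverse to $\trf$. It follows that $\trf$ is bijective.
\end{proof}

For a finite group $\pi$, put
\[
Y(\pi)=\varinjlim_l\Hom(\K_1(\F_l[\pi]),T),
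\]
where the transition maps are dual to the transfers. This is a contravariant functor of $\pi$, and $\sigma$ acts on it by $(\sigma y)(u)=y(\sigma^{-1}u)$. Theorem \ref{th:descent} gives
\begin{equation}\label{eq:Y}
Y(\pi)^{\Fr_q}=\Hom(\K_1(\Fq[\pi]),T).
\end{equation}

\subsection{Marked extensions}
We now construct a group theoretical model for $Y(\pi)$. Let $\pi$ be a finite group and $1\le i\le\infty$. A \emph{marked extension of level $i$} is a pair $(E,f)$, where $E$ is a central extension of $\pi$ by $T_i$ and $f$ is a $D_i$-valued class function on the $p$-elements of $E$ such that
\begin{equation}\label{eq:mark}
f(ze)=z+f(e)\quad(z\in T_i),\qquad f(e^p)=p\,\sigma(f(e)).
\end{equation}
The second identity forces $f(1)=0$. The isomorphism classes of marked extensions form an abelian group $X_i(\pi)$, in which one takes the Baer sum of the extensions and adds the functions. A pair is zero if and only if $f$ extends to a homomorphism $E\to T_i$. Marked extensions can be restricted to subgroups, inner automorphisms act trivially on $X_i(\pi)$, and $\sigma$ acts by $(E,f)\mapsto(E,\sigma f)$.

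Write $X=X_\infty$. For finite $i$, pushing out along $T_i\subseteq T$ gives an identification
\begin{equation}\label{eq:tors}
X_i(\pi)=\{x\in X(\pi)\mid p^ix=0\}.
\end{equation}
Indeed, $p^i$ kills $(E,f)\in X(\pi)$ exactly when $p^if$ extends to a homomorphism $h\colon E\to T$. Such an $h$ is unique, and $(\ker h,f)$ is the unique pair of level $i$ that gives rise to $(E,f)$.

Let $\CC_i(\pi)$ be the group of $D_i$-valued class functions $f$ on the $p$-elements of $\pi$ that satisfy $f(x^p)=p\,\sigma(f(x))$.

\begin{lemma}\label{l:exact}
There is a natural exact sequence
\[
0\to\Hom(\pi,T_i)\to\CC_i(\pi)\to X_i(\pi)\to\B_0(\pi;p^i)\to0.
\]
\end{lemma}

\begin{proof}
The markings of the split extension $T_i\times\pi$ are the functions $(z,x)\mapsto z+f(x)$ with $f\in\CC_i(\pi)$, and the automorphisms of this extension correspond to $\Hom(\pi,T_i)$. It remains to show that an extension $E$ has a marking if and only if it is admissible.

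Suppose that $f$ is a marking. By \eqref{eq:mark}, distinct lifts of a $p$-element are not conjugate. This is (C) when $x$ is a $p$-element. For finite $i$ and a $p$-element $e$ we have $f(e^{p^i})=p^i\sigma^i(f(e))=0$, so $e^{p^i}$ is the unique lift of its image at which $f$ vanishes. This is (P) for $p$-elements. Both conditions follow for all elements, because an element of $\pi$ of order prime to $p$ has a unique lift of order prime to $p$.

Conversely, let $E$ be admissible. By (C), defining $f$ above a class $\mathcal K$ of $p$-elements of $\pi$ amounts to choosing its value at one element above $\mathcal K$. We construct $f$ with values in $T_i$, by induction on the order of the elements of $\mathcal K$. We start with $f(z)=z$ for $z\in T_i$. If $i=\infty$, the induction step only requires a division by $p$ in $T$.

Let $i$ be finite. We then maintain the following condition wherever $f$ is already defined:
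\begin{equation}\label{eq:height}
f(e^{p^m})\in p^mT_i\qquad\text{for all $p$-elements $e\in E$ and }0\le m\le i.
\end{equation}
Observe that if $e^{p^m}=zd^{p^m}$ with $z\in T_i$ and $m\le i$, then $z\in p^mT_i$. To see this, raise both sides to the power $p^{i-m}$ and apply (P). Taking $d=1$ gives \eqref{eq:height} above $\mathcal K=\{1\}$.

For $\mathcal K\ne\{1\}$, take the largest $j\le i$ such that $\mathcal K$ consists of $p^j$-th powers. Choose a $p$-element $d\in E$ with $d^{p^j}$ above $\mathcal K$. There is $t\in p^jT_i$ with $pt=f(d^{p^{j+1}})$. For $j<i$ this is \eqref{eq:height}. For $j=i$, condition \eqref{eq:height} gives $f((d^p)^{p^i})=0$, and we take $t=0$. Set $f(d^{p^j})=t$. Then \eqref{eq:mark} holds above $\mathcal K$.

If $e^{p^m}$ lies above $\mathcal K$ and $m\le i$, then $m\le j$. After a conjugation, $e^{p^m}=z(d^{p^{j-m}})^{p^m}$ with $z\in T_i$. By the observation, $f(e^{p^m})=z+t\in p^mT_i$. So \eqref{eq:height} is preserved.
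\end{proof}

Let $\Sigma$ be the set of elements of $\pi$ of order prime to $p$, and put
\[
\mathbf X_i(\pi)=\Bigl(\prod_{s\in\Sigma}X_i(C_\pi(s))\Bigr)^{\pi},\qquad(\Fr_q\,x)(s)=\sigma^n(x(s^q)).
\]
The action of $\Fr_q$ is well defined because $C_\pi(s^q)=C_\pi(s)$. If $\pi$ is a $p$-group, then $\mathbf X_i(\pi)=X_i(\pi)$.

\begin{lemma}\label{l:count}
The order of $\mathbf X_i(\pi)^{\Fr_q}$ is the right hand side of the formula in Theorem \ref{th:all}.
\end{lemma}

\begin{proof}
Form $\mathbf H_i$, $\mathbf C_i$ and $\mathbf B_i$ in the same way from the other three terms in Lemma \ref{l:exact}. Each of these groups is a product over representatives of the classes in $\Sigma$. So we get an $\Fr_q$-equivariant exact sequence
\[
0\to\mathbf H_i\to\mathbf C_i\to\mathbf X_i(\pi)\to\mathbf B_i\to0.
\]

Let $C=C_\pi(s)$. For $f\in\CC_\infty(C)$ we have $f(x^{p^j})=p^j\sigma^j(f(x))$. Hence $f\in\CC_j(C)$ if and only if $f$ vanishes on the $p^j$-th powers. Here $\CC_0(C)=0$, and $\CC_j(C)=\CC_\infty(C)$ for large $j$.

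Restriction therefore embeds $\CC_{j+1}(C)/\CC_j(C)$ in the group of $D_1$-valued class functions on the $p$-elements that are $p^j$-th powers but not $p^{j+1}$-th powers in $C$. This embedding is onto. Indeed, extend such a function by zero on the $p^{j+1}$-th powers, and then to the remaining classes by induction on the order, dividing by $p$ in $D$.

A $p$-element $x\in C$ is a $p^j$-th power in $C$ if and only if $sx$ is a $p^j$-th power in $\pi$. Since $D_1\cong\F$, it follows that $\mathbf C_{j+1}/\mathbf C_j$ is an $\F$-vector space of dimension $\kk_j(\pi)-\kk_{j+1}(\pi)$, where $\kk_0=\kk$. On this space $\Fr_q$ is bijective and semilinear for $\lambda\mapsto\lambda^q$. By Lang's theorem and the snake lemma, $\Fr_q-1$ is surjective on $\mathbf C_i$, with kernel of order $q^{\kk(\pi)-\kk_i(\pi)}$. As $\mathbf H_i$ is finite, the same is true on $\mathbf C_i/\mathbf H_i$. Hence
\[
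|\mathbf X_i(\pi)^{\Fr_q}|=q^{\kk(\pi)-\kk_i(\pi)}\,|\mathbf B_i^{\Fr_q}|.
\]
Finally, an element of $\mathbf B_i^{\Fr_q}$ is a $\pi$-invariant family $b$ with $b(s^q)=b(s)$. Such a family amounts to one $N_q(s)$-invariant element of $\B_0(C_\pi(s);p^i)$ for each $\Fq$-conjugacy class.
\end{proof}

\subsection{Proof of Theorem \ref{th:p}}
We recall Oliver's logarithm. For a finite $p$-group $E$, let $\I_{R_q}(E)$ be the augmentation ideal of $R_q[E]$. Let $\bar\I_{R_q}(E)$ be its image in the free $R_q$-module on the conjugacy classes. Put
\[
\Phi\Bigl(\sum\lambda_ee\Bigr)=\sum\sigma(\lambda_e)e^p,\qquad
\omega\Bigl(\sum\lambda_ee\Bigr)=\prod e^{\Tr\lambda_e}\in E_{\ab},
\]
where $\Tr$ is the trace down to $\ZZ_p$. By \cite[Theorem 2]{Oli80}, the map $\Gamma=(1-\frac1p\Phi)\circ\log$ is a homomorphism, and the sequence
\begin{equation}\label{eq:oliver}
1+\I_{R_q}(E)\xrightarrow{\ \Gamma\ }\bar\I_{R_q}(E)\xrightarrow{\ \omega\ }E_{\ab}\to1
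\end{equation}
is exact. Clearly $\Gamma$ is natural in $E$ and commutes with $\sigma$.

\begin{theorem}\label{th:model}
For finite $p$-groups $\pi$ there is an isomorphism $X(\pi)\cong Y(\pi)$ that commutes with $\sigma$ and is natural for injective homomorphisms.
\end{theorem}

\begin{proof}
By Lemma \ref{l:exact}, $X(\pi)$ is a torsion group. So by \eqref{eq:tors}, each of its elements is represented by a pair $(E,f)$ of finite level $j$. Choose $q$ so that $f$ takes values in $R_q[1/p]/R_q$, and put
\[
\Bigl\langle f,\sum\lambda_ee\Bigr\rangle=\sum\Tr(\lambda_ef(e))\in T.
\]
For $u\in1+\I_{\Fq}$ choose a lift $\tilde u\in1+\I_{R_q}(E)$, and define
\[
\chi_f(u)=\langle f,\Gamma(\tilde u)\rangle.
\]

We first check that the choice of lift does not matter. Let $z$ generate $T_j$. The kernel of $1+\I_{R_q}(E)\to1+\I_{\Fq}$ is the product of the subgroups $1+p\I_{R_q}(E)$ and $1+(z-1)R_q[E]$. If $v$ lies in the first one, then $\log v\in p\I_{R_q}(E)$, so $\Gamma(v)$ lies in the image of $p-\Phi$. This image is annihilated by $f$, since \eqref{eq:mark} gives
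\[
\Tr\bigl(\sigma(\lambda)f(e^p)\bigr)=p\Tr\bigl(\sigma(\lambda f(e))\bigr)=p\Tr(\lambda f(e)).
\]

Now let $v=1+(z-1)y$ with $y\in R_q[E]$. Let $v'\in R_q[T_j\times E]$ be given by the same expression, with $z$ in the first factor and $y$ in the group ring of the second. The projection to $E$ sends $v'$ to $1$, so we can write
\[
\Gamma(v')=\sum_{t\in T_j,\,e\in E}\lambda_{t,e}\bigl((t,e)-(0,e)\bigr).
\]
The first component of the identity $\omega\Gamma(v')=1$ reads $\sum\Tr(\lambda_{t,e})t=0$. The multiplication map $T_j\times E\to E$ sends $v'$ to $v$. Hence $\Gamma(v)=\sum\lambda_{t,e}(te-e)$, and \eqref{eq:mark} gives
\[
\langle f,\Gamma(v)\rangle=\sum\Tr(\lambda_{t,e})t=0.
\]
Thus $\chi_f$ is a well defined homomorphism $(1+\I_{\Fq})_{\ab}\to T$.

Next let $\F_l/\Fq$ have Galois group $\Delta$, and let $\tilde u\in1+\I_{R_l}(E)$. The transfer of $\tilde u$ to $\K_1(R_q[E])$ is represented by some $v\in1+\I_{R_q}(E)$, and the image of $v$ represents the transfer of the image of $\tilde u$. In $\K_1(R_l[E])$ we have $v=\prod_{\delta\in\Delta}\delta(\tilde u)$. Hence $\Gamma(v)=\sum_\delta\delta(\Gamma(\tilde u))$. By transitivity of the trace, the character defined by $f$ over $\F_l$ is $\chi_f\circ\trf$. So $\chi_f$ defines an element of $Y(\pi)$.

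By naturality of $\Gamma$, this element does not depend on $j$, and its formation commutes with injective homomorphisms and with $\sigma$. It is also additive in $(E,f)$. To see this, lift $u$ to the group ring of $E_1\times_\pi E_2$, which maps onto $E_1$, $E_2$ and their Baer sum.

Suppose that $\chi_f=0$. By \eqref{eq:oliver}, there is a homomorphism $\eta\colon E_{\ab}\to T$ with $\langle f,\cdot\rangle=\eta\circ\omega$. Evaluating at $\lambda(e-1)$ gives $\Tr(\lambda f(e))=\Tr(\lambda\eta(e))$ for all $\lambda\in R_q$. The trace pairing is perfect, so $f=\eta$ and $(E,f)$ is zero. Hence $X(\pi)\to Y(\pi)$ is injective.

For every $q$, the group $X(\pi)^{\Fr_q}$ has order $q^{\kk(\pi)-1}|\B_0(\pi)|$ by Lemma \ref{l:count}. The group $Y(\pi)^{\Fr_q}$ has the same order by \eqref{eq:Y} and \eqref{eq:GJJ}. Every element of $Y(\pi)$ is fixed by some $\Fr_q$, so the map is surjective.
\end{proof}

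\begin{proof}[Proof of Theorem \ref{th:p}]
By \eqref{eq:Y}, \eqref{eq:tors} and Theorem \ref{th:model}, we have $\Hom(V,T_i)\cong X_i(\pi)^{\Fr_q}$. The left hand side has order $|V:V^{p^i}|$. Now apply Lemma \ref{l:count}.
\end{proof}

\begin{example}
The groups $\B_0(\pi;p^i)$ can be nontrivial when $\B_0(\pi)$ is trivial. Let $p$ be odd and
\[
\pi=\langle a,b\mid a^{p^2}=b^{p^2}=1,\ [a,b]=a^p\rangle.
\]
Then $\kk(\pi)=p^3+p^2-p$, $\kk_1(\pi)=p^2$ and $\kk_2(\pi)=1$. As $\pi$ is metacyclic, $\B_0(\pi)=0$ by \cite{Bog88}. A central extension by $\ZZ/p$ is determined by the values of the three relators, and (P) forces the first two values to be trivial. So $|\B_0(\pi;p)|\le p$.

Let $E$ be the group of order $p^5$ generated by $a$ and $b$, both of order $p^2$, with $[a,b]$ central of order $p$. It is a nonsplit extension of $\pi$ by $\langle[a,b]a^{-p}\rangle$. This kernel meets both $E'$ and the subgroup $\langle a^p,b^p\rangle$ of $p$-th powers trivially, so $E$ is admissible. Therefore $|\B_0(\pi;p)|=p$. Theorem \ref{th:p} gives $|V:V^p|=pq^{p^3-p}$ and $|V:V^{p^2}|\ge q^{\kk(\pi)-1}=|V|$. Thus
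\[
(1+\I_{\Fq})_{\ab}\cong C_{p^2}^{\,n(p^2-1)-1}\times C_p^{\,n(p-1)^2(p+1)+2}.
\]
\end{example}

\subsection{Proof of Theorem \ref{th:all}}
A family indexed by subgroups of $\pi$ will be called \emph{compatible} if it respects restriction and conjugation. The averaging in the next proof is the standard one for Mackey functors; compare \cite{JMc92}.

\begin{lemma}\label{l:glue}
For every finite group $\pi$, restriction identifies $X(\pi)$ with the group of compatible families $x_P\in X(P)$, where $P$ runs over the $p$-subgroups of $\pi$.
\end{lemma}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup. Suppose that $(E,f)$ restricts to zero on $S$. Then $E$ splits over $S$, hence over $\pi$. So $f$ comes from some $f_0\in\CC_\infty(\pi)$ whose restriction to $S$ is a homomorphism to $T$. This homomorphism is constant on $\pi$-classes, so by the stable elements theorem it extends to $\pi$. The extension agrees with $f_0$ on all $p$-elements, and $(E,f)$ is zero.

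Conversely, let $(x_P)$ be compatible. By the stable elements theorem, the underlying classes in $\HH^2(P,T)$ come from one extension $E$ of $\pi$. Let $E_P$ be the preimage of $P$, and let $\mathcal M(P)$ be the set of markings $f$ of $E_P$ such that $(E_P,f)$ represents $x_P$. This set is a torsor under $\Hom(P,T)$. Restriction and conjugation induce maps between the sets $\mathcal M(P)$, and $P$ acts trivially on $\mathcal M(P)$.

Fix an element of $\mathcal M(S)$. Conjugating it gives a marking $f_y\in\mathcal M(\pi_y)$ for each $y\in\pi/S$, where $\pi_y$ is the stabilizer of $y$. Given $P$, choose $f\in\mathcal M(P)$ and put
\[
f_P=f+\frac1{|\pi:S|}\sum_{y\in P\backslash\pi/S}\cores_{P_y}^P\bigl(f_y|_{P_y}-f|_{P_y}\bigr)\in\mathcal M(P),
\]
where $P_y=P\cap\pi_y$ and $\cores$ is corestriction on $\Hom(-,T)$. The result does not depend on the representatives $y$. It does not depend on $f$ either, because $\sum_y|P:P_y|=|\pi:S|$. Hence the $f_P$ respect conjugation, and by the Mackey formula they respect restriction. Together they define a marking of $E$ that restricts to $(x_P)$.
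\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
Call a subgroup \emph{$p$-elementary} if it has the form $Z\times P$, with $Z$ cyclic of order prime to $p$ and $P$ a $p$-group. Let $\F_l$ be a splitting field for all subgroups of $\pi$. Brauer's induction theorem \cite[\S10.2]{Ser77}, reduced modulo $p$, shows that the unit of the representation ring $G_0(\F_l[\pi])\otimes\ZZ_{(p)}$ is a sum of elements induced from $p$-elementary subgroups. The functor $\K_1(\F_l[-])_p$ is a Green module over $G_0(\F_l[-])\otimes\ZZ_{(p)}$. By Dress's induction theorem \cite[Chapter 11]{Oli88}, $\K_1(\F_l[\pi])_p$ is therefore the colimit of the groups $\K_1(\F_l[H])_p$, taken over the $p$-elementary subgroups $H$ with respect to inclusions and conjugations. Dualizing and passing to the limit over $l$, we find that $Y(\pi)$ is the group of compatible families $y_H\in Y(H)$.

Let $H=Z\times P$. For large $l$, the characters $\xi\colon Z\to\F^*$ give a decomposition $\F_l[H]=\prod_\xi\F_l[P]$. So an element $y\in Y(H)$ is a tuple $(y_\xi)$ of elements of $Y(P)$, and $(\Fr_q\,y)_{\xi^q}=\Fr_q(y_\xi)$.

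Let $\OO$ be one of the rings $R_l$, large enough to contain the roots of unity of order $|s|$ for all $s\in\Sigma$. Write $\tilde\xi\colon Z\to\OO^*$ for the Teichm\"uller lift of $\xi$. All tensor products below are over $\ZZ_p$, and $\Fr_q$ acts only on the second factor. For $s\in Z$ put
\[
\hat y(s)=\sum_\xi\tilde\xi(s)\otimes y_\xi\in\OO\otimes Y(P).
\]
Since $|Z|$ is invertible in $\OO$, Fourier inversion shows that $y\mapsto\hat y$ extends to an isomorphism $\OO\otimes Y(H)\cong\prod_{s\in Z}\OO\otimes Y(P)$. It respects conjugation, and
\[
\widehat{\Fr_q\,y}(s)=\Fr_q(\hat y(s^q)).
\]
The restriction of $y$ to a subgroup $Z_1\times P_1$ has components $\sum_{\xi|_{Z_1}=\xi_1}y_\xi|_{P_1}$. So its transform at $s\in Z_1$ is $\hat y(s)|_{P_1}$.

Consequently, an element of $\OO\otimes Y(\pi)$ amounts to a family of elements of $\OO\otimes Y(P)$, indexed by the pairs $(s,P)$ with $s\in\Sigma$ and $P$ a $p$-subgroup of $C_\pi(s)$, that respects restriction in $P$ and conjugation by $\pi$. Theorem \ref{th:model} and Lemma \ref{l:glue} now give an $\Fr_q$-equivariant isomorphism
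\[
\OO\otimes Y(\pi)\cong\OO\otimes\mathbf X_\infty(\pi).
\]
The ring $\OO$ is free of finite rank over $\ZZ_p$. Taking the elements that are fixed by $\Fr_q$ and, for finite $i$, killed by $p^i$, we obtain from \eqref{eq:Y} and \eqref{eq:tors} that
\[
|K:K^{p^i}|=|\Hom(K,T_i)|=|\mathbf X_i(\pi)^{\Fr_q}|.
\]
Lemma \ref{l:count} completes the proof.
\end{proof}

\subsection{The fake degree conjecture}
Fix a nontrivial additive character $\psi$ of $\Fq$. We use Sangroniz's theorem in the following form; see \cite[Corollary 3]{San04} or \cite[\S2]{Mar11}. If $M$ is an algebra with $M^p=0$, then the irreducible characters of $1+M$ correspond bijectively to the coadjoint orbits $\Omega\subseteq M^*$ by
\begin{equation}\label{eq:kir}
\theta_\Omega(g)=|\Omega|^{-1/2}\sum_{\nu\in\Omega}\psi(\nu(\log g)).
\end{equation}
Here the logarithm is the usual series, stopped before the term of degree $p$.

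\begin{proof}[Proof of Theorem \ref{th:range}(1)]
Put $G=1+J$, $M=J^2$ and $N=1+M$. Then $M^p=0$. Fix $\mu\in M^*$, let $\Omega$ be its $N$-orbit, and put $\theta=\theta_\Omega$. We compare the irreducible characters of $G$ that lie over $\theta$ with the coadjoint orbits in $J^*$ that lie over the $G$-orbit $G\mu$. As $G\mu$ varies, these account for every character and every orbit exactly once.

The alternating form $\beta(x,y)=\mu([x,y]_L)$ is defined on all of $J$, and it satisfies
\begin{equation}\label{eq:cyc}
\beta(xy,z)+\beta(yz,x)+\beta(zx,y)=0.
\end{equation}
Let $S=M^\perp$. By \eqref{eq:cyc}, $S$ is a subalgebra. An element $g\in G$ fixes $\mu$ if and only if $\mu(gv-vg)=0$ for all $v\in M$, so the stabilizer of $\mu$ is $1+S$. Likewise, every $\lambda\in J^*$ extending $\mu$ has stabilizer $1+\Rad\beta$. Hence all orbits over $G\mu$ have size $|J:\Rad\beta|$, and their sizes add up to $|J:M|\,|G\mu|$.

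By \eqref{eq:kir}, the inertia group of $\theta$ is $G_\theta=(1+S)N$. By Clifford theory, the squares of the degrees of the irreducible characters over $\theta$ add up to
\[
|G:N|\,|G:G_\theta|\,\theta(1)^2=|J:M|\,|G\mu|.
\]
So it suffices to show that each of these characters has degree $|J:\Rad\beta|^{1/2}$.

We use Vergne's polarization. Choose ideals $0=M_0\subset\dots\subset M_m=M$ of $J$ with one dimensional factors. Put $P_j=M_j\cap M_j^\perp$ and $P=\sum_jP_j$. Then $P$ is a maximal isotropic subspace of $M$ \cite[\S1.12]{Dix77}, and it contains $P_m=S\cap M$. By \eqref{eq:cyc}, both $P_jP_k$ and $P_kP_j$ lie in $P_j$ for $j\le k$. Thus $P$ is a subalgebra. It is normalized by $1+S$, which preserves $\beta$ and each $M_j$.

By the Baker--Campbell--Hausdorff formula, $\chi=\psi\circ\mu\circ\log$ is a linear character of $1+P$. It is invariant under $1+S$. By \eqref{eq:kir}, it occurs in the restriction of $\theta$. Since $\theta(1)=|M:S\cap M|^{1/2}=|M:P|$, we get $\theta=\Ind_{1+P}^N\chi$.

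Let $H=(1+S)(1+P)$. Then $HN=G_\theta$, $H\cap N=1+P$, and $H/(1+P)\cong S/(S\cap M)$ is abelian. The characters $\Ind_{1+P}^H\chi$ and $\Ind_{1+P}^G\chi=\Ind_N^G\theta$ have the same inner product with themselves, namely $|H:1+P|=|G_\theta:N|$. Therefore the irreducible characters of $G$ over $\theta$ are induced from the irreducible characters of $H$ over $\chi$. The latter all have the same degree. It is the square root of the index of the radical of the pairing $(g,h)\mapsto\chi([g,h])$ on $H/(1+P)$.

We claim that
\begin{equation}\label{eq:pair}
\chi([1+x,1+y])=\psi(\beta(x,y))\qquad\text{for }x,y\in S.
\end{equation}
Consider the free algebra $\tilde U$ on $x,y$ with $\tilde U^{2p}=0$. The commutator $[1+x,1+y]$ lies in $1+\tilde U^2$ and $(\tilde U^2)^p=0$, so its logarithm lies in $\tilde U$. Since $\Lambda$ kills commutators, this logarithm lies in $[\tilde U,\tilde U]_L$. It is therefore $[x,y]_L$ plus an $R_q$-linear combination of brackets $[u,v]_L$, where $u,v$ are words of total length at least $3$. When we specialize to $x,y\in S$, both $u$ and $v$ lie in $S$ and one of them lies in $M$. Thus $\mu([u,v]_L)=0$, which proves \eqref{eq:pair}.

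Let $L$ be a maximal isotropic subspace of $S$. It contains $S\cap M=S\cap P$. By \eqref{eq:pair}, the irreducible characters of $G$ over $\theta$ have degree
\[
|G:H|\,|S:L|=|J:S+P|\,|S:L|=|J:L+P|.
\]
The subspace $L+P$ is isotropic. Suppose that $x\in J$ is orthogonal to it. As $P$ is maximal isotropic in $M$, the functional $\beta(x,\cdot)$ agrees on $M$ with $\beta(y,\cdot)$ for some $y\in P$. Then $x-y$ lies in $S$ and is orthogonal to $L$, so $x-y\in L$. Hence $L+P$ is maximal isotropic in $J$, and $|J:L+P|=|J:\Rad\beta|^{1/2}$.
\end{proof}

For the counterexamples, let $\tilde U$ be free on $x_1,y_1,x_2,y_2$ with $\tilde U^{2p+1}=0$, and put
\[
r=[x_1,y_1]_L+[x_2,y_2]_L.
\]
The $p$-th power map is additive modulo $p\tilde U+[\tilde U,\tilde U]_L$, so $r^p$ lies in this submodule. Choose $s\in\tilde U^{2p}$ with $p!\,\bar s=\overline{r^p}$. We use the same letters for the images in $U$, and let $\mathfrak b=Ur+rU+UrU\subseteq U^3$. The next lemma is a special case of Schedler's theorem \cite{Sch16}.

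\begin{lemma}\label{l:schedler}
In $U/[U,U]_L$, the element $\bar s$ does not lie in the image $\bar{\mathfrak b}$ of $\mathfrak b$.
\end{lemma}

\begin{proof}
In the free associative algebra $R_q\langle a,b\rangle$ put $c=ab-ba$. Let $\tau_0$ be the functional that adds up the coefficients of the distinct cyclic shifts of the word $(ab)^{p-1}ba$. It vanishes on Lie commutators. Expand $c^p$ as a sum of products of $p$ blocks $ab$ or $-ba$. Such a product is, up to sign, a cyclic shift of $(ab)^{p-1}ba$ exactly when it has a single block $-ba$. So $\tau_0(c^p)=-p$.

Define a representation $\kappa$ of the free algebra on $x_1,y_1,x_2,y_2$ by $p\times p$ matrices over $R_q\langle a,b\rangle$:
\[
x_1\mapsto ae_{11},\qquad y_1\mapsto be_{11},\qquad x_2\mapsto\sum_{j=1}^{p-1}e_{j+1,j},\qquad y_2\mapsto c\sum_{j=1}^{p-1}e_{j,j+1}.
\]
Then $\kappa(r)=ce_{11}+c(e_{pp}-e_{11})=ce_{pp}$. Let $\tau\colon\tilde U\to R_q$ be $\tau_0\circ\operatorname{tr}\circ\kappa$ in degree $2p$, and zero in the other degrees. It vanishes on Lie commutators, and $\tau(s)=\tau_0(c^p)/p!=-1/(p-1)!$ is a unit.

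Let $w$ be a word of length $2p-2$. If $w$ involves $x_1$ or $y_1$, then the $(p,p)$ entry of $\kappa(w)$ is zero, because passing from the index $p$ to the index $1$ and back already takes $2p-2$ letters. Otherwise this entry is $0$ or $c^{p-1}$. In all cases $\tau(rw)\in\{0,-p\}$. The elements $\overline{rw}$ span the degree $2p$ part of $\bar{\mathfrak b}$. So modulo $p$, the functional $\tau$ kills $\bar{\mathfrak b}$ but not $\bar s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range}(2)]
For $\epsilon\in\{0,1\}$, let $\mathfrak a_\epsilon=\Fq(r+\epsilon s)+\mathfrak b$. This is an ideal of $U$, and we put $J_\epsilon=U/\mathfrak a_\epsilon$. Let $W_\epsilon$ be the image of $1+\mathfrak a_\epsilon$ in $(1+U)_{\ab}$. By Lemma \ref{l:free} we have $|(1+U)_{\ab}|=|U:[U,U]_L|$, and therefore
\begin{equation}\label{eq:ratio}
\frac{|(1+J_\epsilon)_{\ab}|}{|J_\epsilon:[J_\epsilon,J_\epsilon]_L|}=\frac{|\bar{\mathfrak a}_\epsilon|}{|W_\epsilon|}.
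\end{equation}
Since $\bar r=0$, Lemma \ref{l:schedler} gives $|\bar{\mathfrak a}_0|=|\bar{\mathfrak b}|$ and $|\bar{\mathfrak a}_1|=q|\bar{\mathfrak b}|$.

We have $(\tilde U^3)^p=0$, so $\Lambda$ is integral on $1+\tilde U^3$. It reduces to a homomorphism $\ell\colon1+U^3\to U/[U,U]_L$ with kernel $\exp([U,U]_L\cap U^3)$. By Lemma \ref{l:free}(1), this kernel lies in $(1+U)'$. By Lemma \ref{l:free}(2), it then equals $(1+U)'\cap(1+U^3)$. So $\ell$ embeds the image of $1+U^3$ in $(1+U)_{\ab}$ into $U/[U,U]_L$. Note that $\ell(1+\mathfrak b)=\bar{\mathfrak b}$.

Let $\mathrm e(y)=\sum_{j<p}y^j/j!$. For $t\in R_q$ we have $\mathrm e(tr)=\exp(tr)(1-t^pr^p/p!)$ in $1+\tilde U\otimes\QQ$. Hence $\Lambda(\mathrm e(tr))=-t^p\bar s$, and Lemma \ref{l:free}(1) shows that $\mathrm e(tr)(1+t^ps)\in(1+\tilde U)'$. Reducing modulo $p$, we get for $t\in\Fq$ that
\[
\mathrm e(t(r+\epsilon s))=\mathrm e(tr)(1+\epsilon ts)\equiv1+(\epsilon t-t^p)s\pmod{(1+U)'}.
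\]
The elements on the left represent the cosets of $1+\mathfrak b$ in $1+\mathfrak a_\epsilon$. Thus
\[
W_\epsilon\cong\bar{\mathfrak b}+\{(\epsilon t-t^p)\bar s\mid t\in\Fq\}.
\]
By Lemma \ref{l:schedler}, $|W_0|=q|\bar{\mathfrak b}|$ and $|W_1|=(q/p)|\bar{\mathfrak b}|$. So the ratio \eqref{eq:ratio} equals $1/q$ for $J_0$ and $p$ for $J_1$. This ratio is multiplicative on direct sums of algebras. A suitable direct sum of copies of $J_0$ and $J_1$ therefore has any prescribed ratio $p^a$.
\end{proof}

\end{document}
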